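\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\numberwithin{equation}{section}

\title[Competition with repulsive chemotaxis]{Competition with repulsive chemotaxis: an elementary proof of global boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Yao proved that a parabolic-elliptic system for two competing and mutually repulsive species is globally well-posed in every dimension and for every chemotactic strength, with a bound at positive times that does not depend on the initial data. We give a short proof of their theorem. We divide both densities by one solution of the logistic ODE and evaluate the equation where the quotient is largest. This a priori estimate uses the second derivative test and the mean value inequality, in place of $L^p$ energy estimates, $W^{2,p}$ estimates and Gagliardo--Nirenberg inequalities. We also give a short proof of their theorem on non-extinction under weak competition.
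\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Two populations with densities $u(x,t)$ and $v(x,t)$ share a habitat $\Omega\subset\R^n$. Throughout, $n\geq1$ and $\Omega$ is a smooth bounded domain with outer unit normal $\nu$. Three mechanisms act on the populations.

(1) \emph{Competition.} The per capita growth rates are the Lotka--Volterra rates $b_1(1-u-a_1v)$ and $b_2(1-v-a_2u)$. The competition is called \emph{weak} if $a_1,a_2<1$.

(2) \emph{Diffusion.} Individuals move at random, with diffusivities $d_1$ and $d_2$.

(3) \emph{Chemotaxis.} As in the parabolic-elliptic version of the Keller--Segel model (see the survey \cite{BBTW}), a population of density $f$ produces a signal $c=c[f]$, determined by
\begin{equation}\label{signal}
c-\Delta c=f\quad\text{in }\Omega,\qquad \partial_\nu c=0\quad\text{on }\partial\Omega.
\end{equation}
Each species avoids the signal of its competitor.

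\subsection{The two-species system and earlier work}
These mechanisms lead to the system
\begin{equation}\label{system}
\begin{cases}
\partial_tu=d_1\Delta u+\chi_1\nabla\cdot(u\nabla c[v])+b_1u(1-u-a_1v)&\text{in }\Omega\times(0,T),\\
\partial_tv=d_2\Delta v+\chi_2\nabla\cdot(v\nabla c[u])+b_2v(1-v-a_2u)&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T).
\end{cases}
\end{equation}
A \emph{classical solution} is a pair $u,v\in C(\Ob\times[0,T))\cap C^{2,1}(\Omega\times(0,T))$ that satisfies \eqref{system} pointwise. Mutual repulsion corresponds to $\chi_1,\chi_2>0$.

Without reaction terms, Tao and Winkler \cite{TW} proved global boundedness in the repulsive case for $n\le3$. With reaction terms, global existence and convergence were obtained under restrictions on the chemotactic coefficients in \cite{ZLY,CNT}. A model in which only one species is repelled was studied in \cite{TWr}, and a recent account of the literature can be found in \cite{AFSV}.

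The closest work is that of Li and Yao \cite{LY}, who treated all $\chi_1,\chi_2>0$ and all $n$. They estimate the $L^1$, $L^p$ and $L^\infty$ norms in turn. The central $L^p$ stage is a coupled energy estimate, closed by elliptic $W^{2,p}$ regularity and the Gagliardo--Nirenberg inequality, and these two tools are used again in the $L^\infty$ stage. At each stage a further argument removes the dependence on the initial data. We know of no other proof of their result.

\subsection{Our results}
We address two questions.
\begin{enumerate}
\item[(a)] Can the $L^\infty$ bound be obtained directly from the bound on the mass?
\item[(b)] Can extinction be excluded without uniform H\"older estimates?
\end{enumerate}
Both answers are positive. We use the notation
\[
b:=\min\{b_1,b_2\},\qquad \kappa:=\max\Big\{\frac{\chi_1}{b_1},\frac{\chi_2}{b_2}\Big\},\qquad w_0:=\max\{1,\|u_0\|_{L^\infty},\|v_0\|_{L^\infty}\}.
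\]
Our main purpose is to reprove \cite[Theorem 1.1]{LY}, which we do in the following more explicit form.

\begin{theorem}\label{main}
Let $d_i,\chi_i,a_i,b_i>0$ for $i=1,2$, and let $u_0,v_0\in C(\Ob)$ be non-negative. Then \eqref{signal}--\eqref{system} has a unique classical solution with these initial data. It is global in time, and
\begin{equation}\label{bound}
0\le u(x,t),\,v(x,t)\le K\min\Big\{w_0,\frac1{1-e^{-bt}}\Big\}\qquad\text{for }x\in\Ob,\ t>0,
\end{equation}
where $K$ depends only on $\Omega$ and $\kappa$. In particular, the solution is uniformly bounded, and for every $t_0>0$ and all initial data,
\begin{equation}\label{instant}
\sup_{t>t_0}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)\le\frac{2K}{1-e^{-bt_0}}.
\end{equation}
\end{theorem}

Here is the idea. At a spatial maximum of $u$, repulsion adds at most $\chi_1c[v]$ to the per capita growth rate. The signal $c[v]$ is at most a \emph{small} multiple of $\|v\|_{L^\infty}$ plus a multiple of the mass of $v$. If $u$ is the species with the higher peak, its own damping $-b_1u$ absorbs the first contribution, and only the mass is left. Measuring everything against one logistic solution gives both bounds in \eqref{bound} at once.

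The mass estimate and the pointwise form of the equation are also used in \cite{LY}. An interpolation inequality similar to our Lemma~\ref{lem} appears there too, but it is derived from $W^{2,p}$ theory and applied only after boundedness is known, in the study of extinction. Spatially constant comparison functions were used for this system in \cite{CNT}, and absorbing a running supremum is a familiar device (see e.g.\ \cite[Lemma 3.2]{BBTW}). Our contribution is the observation that the estimate closes in $L^\infty$ with no intermediate norm, and that elementary tools suffice for this.

For question (b), the same lemma leads to a short proof of \cite[Theorem 1.2]{LY}. It also gives an eventual lower bound that is independent of the data.

\begin{theorem}\label{persist}
In Theorem~\ref{main}, suppose also that $a_1,a_2<1$ and $u_0\not\equiv0$, $v_0\not\equiv0$. There is $\delta>0$, determined by $\Omega$ and the coefficients of \eqref{system}, such that
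\[
\|u(t)\|_{L^1}\ge\delta\min\{\|u(1)\|_{L^1},1\}\quad\text{for }t\ge1,\qquad \liminf_{t\to\infty}\|u(t)\|_{L^1}\ge\delta,
\]
and the same holds for $v$.
\end{theorem}

\subsection{Organization of the paper}
Sections~\ref{sec_main} and \ref{sec_persist} contain the proofs of Theorems~\ref{main} and \ref{persist}. Like the proof in \cite{LY}, ours starts from the standard local existence theory, for which \cite{LY} refers to the argument of \cite[Lemma 2.1]{STW}. Since that lemma concerns a slightly different system, we include the routine details in Appendix~\ref{app}.

\section{Global well-posedness and lower bounds}

\subsection{Global existence and boundedness}\label{sec_main}
The local theory provides a unique classical solution on a maximal interval $[0,T_{\max})$. It is non-negative, it belongs to $C^{2,1}(\Ob\times(0,T_{\max}))$, and it is unbounded if $T_{\max}<\infty$. At positive times, $c[u]$ and $c[v]$ belong to $C^2(\Ob)$.

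Under the Neumann condition, the second derivative test holds up to the boundary: \emph{if $h\in C^2(\Ob)$ satisfies $\partial_\nu h=0$ and is maximal at $x\in\Ob$, then $\nabla h(x)=0$ and $\Delta h(x)\le0$.} Indeed, if $x\in\partial\Omega$, the tangential and normal derivatives all vanish at $x$. Taylor's formula then gives $e\cdot D^2h(x)e\le0$ whenever $e\cdot\nu<0$, and hence for all $e$ by evenness and continuity.

We need one estimate on the signal. Let $|B_r|$ be the volume of a ball of radius $r$ in $\R^n$.

\begin{lemma}\label{lem}
There is $r_0=r_0(\Omega)>0$ such that, if $c\in C^2(\Ob)$ solves \eqref{signal} with $f\ge0$, then
\[
0\le c\le 4r^2\|f\|_{L^\infty}+\frac{\|f\|_{L^1}}{|B_r|}\qquad\text{in }\Ob,\quad\text{for all }0<r\le r_0.
\]
\end{lemma}

\begin{proof}
At a minimum point of $c$ we have $c=f+\Delta c\ge0$. Thus $c\ge0$, and integrating \eqref{signal} gives $\|c\|_{L^1}=\|f\|_{L^1}$. By homogeneity we may assume $\|f\|_{L^\infty}=1$, so that $\Delta c\ge-1$.

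The function $\ell(x):=\operatorname{dist}(x,\partial\Omega)$ is $C^2$ in $\Ob$ near the boundary \cite[Lemma 14.16]{GT}. Choose $r_0$ so that $\ell$ is $C^2$ and $4r_0|\Delta\ell|<1$ where $\ell\le r_0$, and set
\[
h:=c+\big(r+\min\{\ell,r\}\big)^2 .
\]
On $\partial\Omega$ we have $\partial_\nu h=-2r<0$. Where $0<\ell<r$ we have $\Delta h\ge-1+2+2(r+\ell)\Delta\ell>0$. Hence $h$ attains its maximum at a point $x_0$ with $\ell(x_0)\ge r$, and $c\le h(x_0)-r^2=c(x_0)+3r^2$ in $\Ob$. Since $B_r(x_0)\subset\Omega$ and $c(x)+|x-x_0|^2$ is subharmonic, the mean value inequality gives $c(x_0)\le r^2+\|c\|_{L^1}/|B_r|$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{main}}}]
Let $w(t):=\big(1-(1-w_0^{-1})e^{-bt}\big)^{-1}$ be the solution of $w'=bw(1-w)$ with $w(0)=w_0$. Since $w_0\ge1$ and $b\le b_i$,
\begin{equation}\label{w}
1\le w(t)\le\min\Big\{w_0,\frac1{1-e^{-bt}}\Big\},\qquad w'\ge b_iw(1-w)\quad(i=1,2).
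\end{equation}
It suffices to show that $u,v\le Kw$ on $[0,T_{\max})$. The solution is then bounded, so $T_{\max}=\infty$, and \eqref{bound} and \eqref{instant} follow from \eqref{w}.

\smallskip
\noindent\textbf{Step 1. The mass.}
Let $m(t):=|\Omega|^{-1}\int_\Omega u\,dx$. Integrating the equation for $u$ and using the Cauchy--Schwarz inequality, we get $m'\le b_1m(1-m)$. As $m(0)\le w_0$, ODE comparison gives $m\le w$. The same applies to $v$, so
\begin{equation}\label{mass}
\|u(t)\|_{L^1},\ \|v(t)\|_{L^1}\le|\Omega|\,w(t).
\end{equation}

\smallskip
\noindent\textbf{Step 2. The maximum.}
Set $r:=\min\{r_0,(8\kappa)^{-1/2}\}$ and $K:=2+2\kappa|\Omega|/|B_r|$. Fix $T\in(0,T_{\max})$ and let
\[
A:=\max_{\Ob\times[0,T]}\frac{\max\{u,v\}}{w}.
\]
We must show $A\le K$, so we may suppose $A>1$. The maximum is then attained at a point $(x_*,t_*)$ with $t_*>0$, and by symmetry we may assume that $u=Aw$ there.

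At any spatial maximum of $u$ we have $\nabla u=0$ and $\Delta u\le0$. Since $\Delta c[v]=c[v]-v\le c[v]$, the equation gives
\begin{equation}\label{peak}
\partial_tu\le u\big(\chi_1c[v]+b_1(1-u)\big)\qquad\text{at every maximum point of }u(\cdot,t).
\end{equation}
At $(x_*,t_*)$ we also have $\partial_t(u/w)\ge0$. By \eqref{w} and \eqref{peak}, at this point
\[
b_1(1-w)\le\frac{w'}{w}\le\frac{\partial_tu}{u}\le\chi_1c[v]+b_1(1-Aw),
\]
and therefore $A\le1+\kappa\,c[v]/w$. Now apply Lemma~\ref{lem} to $v(\cdot,t_*)$, using $v\le Aw$ and \eqref{mass}:
\[
A\le1+4\kappa r^2A+\frac{\kappa|\Omega|}{|B_r|}\le\frac A2+\frac K2 .
\]
Thus $A\le K$.
\end{proof}

\begin{remark}
The bound \eqref{instant} is optimal for every $t_0$, up to the factor $2K$. Indeed, suppose $b=b_1$, and take $v_0\equiv0$ and $u_0\equiv w_0\geq1$. Then $u=w$, and $w(t_0)\to(1-e^{-bt_0})^{-1}$ as $w_0\to\infty$.
\end{remark}

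\subsection{Survival under weak competition}\label{sec_persist}
For spatially constant solutions, the quotient $u/v^{a_1b_1/b_2}$ increases whenever $u$ is small. Such products of powers are classical in the study of Lotka--Volterra equations (see \cite{HS}). We adapt this quotient by using the mass of $u$, the maximum of $v$, and a bounded factor that accounts for the concentration of $u$.

We will use Ehrling's inequality, a standard consequence of the compactness of the embedding $H^1(\Omega)\subset L^2(\Omega)$: for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{ehrling}
\|h\|_{L^2}^2\le\varepsilon\|\nabla h\|_{L^2}^2+C_\varepsilon\|h\|_{L^1}^2\qquad\text{for all }h\in H^1(\Omega).
\end{equation}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{persist}}}]
By symmetry we only treat $u$. Its mass $M(t):=\int_\Omega u\,dx$ stays positive, because $M(0)>0$, the solution is bounded, and $M'=b_1\int_\Omega u(1-u-a_1v)\,dx$. From now on $t\ge1$, and all constants depend only on $\Omega$ and the coefficients. By Theorem~\ref{main}, $u,v\le G:=K/(1-e^{-b})$. Define
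\[
Q(t):=\frac1{M(t)}\int_\Omega u^2dx\in[0,G],\qquad V(t):=\max\{1,\|v(t)\|_{L^\infty}\}\in[1,G].
\]

\smallskip
\noindent\textbf{Step 1. Three differential inequalities.}
The formula for $M'$ gives
\begin{equation}\label{dM}
M'/M\ge b_1(1-Q-a_1V)\ge-2b_1G.
\end{equation}
The second derivative test gives $c[v]\le G$, so $\Delta c[v]\le G$. Integrating by parts,
\[
\frac d{dt}\int_\Omega u^2dx=-2d_1\int_\Omega|\nabla u|^2dx+\int_\Omega u^2\big(\chi_1\Delta c[v]+2b_1(1-u-a_1v)\big)dx .
\]
Together with \eqref{dM} and \eqref{ehrling}, this yields
\begin{equation}\label{dQ}
Q'+Q\le\frac1M\Big(-2d_1\|\nabla u\|_{L^2}^2+(\chi_1G+2b_1+2b_1G+1)\|u\|_{L^2}^2\Big)\le C_1M.
\end{equation}
Finally, $V$ is locally Lipschitz, and at every $t>1$ where it is differentiable,
\begin{equation}\label{dV}
V'/V\le b_2\big(1-V+\kappa\|c[u]\|_{L^\infty}\big).
\end{equation}
If $V(t)=1$, this holds because $t$ is a minimum point of $V$ and $V'(t)=0$. Otherwise, let $x$ be a maximum point of $v(\cdot,t)$. The function $s\mapsto V(s)-v(x,s)$ is non-negative and vanishes at $s=t$, so $V'(t)=\partial_tv(x,t)$. Then \eqref{dV} follows from the analogue of \eqref{peak} for $v$.

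\smallskip
\noindent\textbf{Step 2. A logistic inequality for a modified mass.}
Let
\[
Z:=M\,e^{-b_1Q}\,V^{-a_1b_1/b_2},\qquad \theta:=e^{-b_1G}G^{-a_1b_1/b_2},
\]
so that $\theta M\le Z\le M$. When we combine \eqref{dM}--\eqref{dV}, the terms in $Q$ and $V$ cancel, and for almost every $t$,
\[
\frac{Z'}{b_1Z}\ge1-a_1-C_1M-a_1\kappa\|c[u]\|_{L^\infty}\ge\frac{1-a_1}2-C_2M.
\]
The last inequality is Lemma~\ref{lem} with a radius $r\le r_0$ such that $8\kappa r^2G\le1-a_1$. Hence $Z'\ge\gamma Z(1-Z/z_*)$, where $\gamma:=b_1(1-a_1)/2$ and $z_*:=\theta(1-a_1)/(2C_2)$. This says that the locally Lipschitz function $e^{\gamma t}(1/Z-1/z_*)$ is non-increasing. Therefore
\[
\frac1{M(t)}\le\frac1{Z(t)}\le\frac{e^{-\gamma(t-1)}}{\theta M(1)}+\frac{1-e^{-\gamma(t-1)}}{z_*}\qquad\text{for }t\ge1,
\]
and both claims follow with $\delta:=\min\{\theta,z_*\}$.
\end{proof}

\appendix
\section{Local well-posedness}\label{app}
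We verify the statements at the start of Section~\ref{sec_main} by the usual contraction argument. Fix $\alpha\in(0,1)$ and $d>0$, and let $e^{td\Delta}$ be the Neumann heat semigroup. Besides the linear parabolic comparison principle, we use the following linear facts (see \cite[Chapters 3 and 5]{Lun} and \cite[Chapter IV]{LSU}).
\begin{enumerate}
\item[(L1)] The linear map $f\mapsto c[f]$ is bounded from $C(\Ob)$ to $C^{1+\alpha}(\Ob)$ and from $C^\alpha(\Ob)$ to $C^{2+\alpha}(\Ob)$.
\item[(L2)] The semigroup $e^{td\Delta}$ is strongly continuous and contractive on $C(\Ob)$. For $0<t\le1$ it maps $C(\Ob)$ to $C^1(\Ob)$, with $\|\nabla e^{td\Delta}f\|_{L^\infty}\le Ct^{-1/2}\|f\|_{L^\infty}$.
\item[(L3)] Let $y(t)=e^{td\Delta}y_0+\int_0^te^{(t-s)d\Delta}F(s)\,ds$, where $y_0\in C(\Ob)$ and $F\in C(\Ob\times[0,T])$. Then $y,\nabla y\in C^{\alpha,\alpha/2}(\Ob\times[\tau,T])$ for each $\tau\in(0,T)$. If $F\in C^{\alpha,\alpha/2}(\Ob\times[0,T])$, then $y\in C^{2,1}(\Ob\times(0,T])$, with $\partial_ty=d\Delta y+F$ and $\partial_\nu y=0$.
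\end{enumerate}
With $z=(u,v)$, the first equation of \eqref{system} reads $\partial_tu=d_1\Delta u+F_1(z)$, where
\[
F_1(z):=\chi_1\nabla c[v]\cdot\nabla u+\big(\chi_1(c[v]-v)+b_1(1-u-a_1v)\big)u .
\]
We define $F_2$ symmetrically.

\smallskip
\noindent\textbf{Existence.}
For $T\le1$, let $X$ be the Banach space of pairs $z$ that are continuous on $\Ob\times[0,T]$, have $\nabla z$ continuous on $\Ob\times(0,T]$, and satisfy
\[
\|z\|_X:=\sup_{0<t\le T}\big(\|z(t)\|_{L^\infty}+\sqrt t\,\|\nabla z(t)\|_{L^\infty}\big)<\infty.
\]
We have $F_i(0)=0$. On the ball of radius $R$ in $X$, (L1) gives
\[
\|F_i(z)(t)-F_i(\tilde z)(t)\|_{L^\infty}\le C_R\,t^{-1/2}\|z-\tilde z\|_X.
\]
Write $z_0=(z_{0,1},z_{0,2})=(u_0,v_0)$. Since $\int_0^t\big(1+\sqrt{t/(t-s)}\big)s^{-1/2}ds=(2+\pi)\sqrt t$, (L2) shows that the map
\[
z\mapsto\Big(e^{td_i\Delta}z_{0,i}+\int_0^te^{(t-s)d_i\Delta}F_i(z)(s)\,ds\Big)_{i=1,2}
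\]
has Lipschitz constant at most $C_R'\sqrt T$ on this ball. It sends $0$ to an element of norm at most $C\|z_0\|_{L^\infty}$. With $R:=C\|z_0\|_{L^\infty}+1$ and $T=T(R)$ small, it is a contraction of the closed ball into itself, and so has a fixed point $z$.

\smallskip
\noindent\textbf{Regularity and sign.}
Apply (L3) starting from any positive time. Its first part and (L1) show that $F_i(z)$ is of class $C^{\alpha,\alpha/2}$ away from $t=0$. Its second part then shows that $z\in C^{2,1}(\Ob\times(0,T])$ and that $z$ solves \eqref{system}. By (L1), the signals lie in $C^2(\Ob)$ for $t>0$. Each component of $z$ solves a homogeneous linear parabolic equation with bounded coefficients, so it is non-negative by comparison.

\smallskip
\noindent\textbf{Uniqueness and continuation.}
Let $\tilde z=(\tilde u,\tilde v)$ be any classical solution with the same data, and put $E(t):=\|\tilde z(t)-z(t)\|_{L^\infty}$. On any interval $[0,T']\subset[0,T]$ where both solutions exist, (L1) and the bound $|\nabla u|\le Rt^{-1/2}$ give
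\[
\big|(\partial_t-d_1\Delta-\chi_1\nabla c[\tilde v]\cdot\nabla)(\tilde u-u)\big|\le Ct^{-1/2}E(t)\qquad\text{for }t>0,
\]
and similarly for $\tilde v-v$. Comparison with $\pm C\int_0^ts^{-1/2}E(s)\,ds$ yields $E(t)\le2C\int_0^ts^{-1/2}E(s)\,ds$, so $E\equiv0$ by Gronwall's lemma. Restarting the construction gives a unique maximal solution. The existence time depends on the data only through an upper bound for their $L^\infty$ norm, so a bounded maximal solution is global.

\begin{thebibliography}{99}

\bibitem{AFSV} G.~Arumugam, S.~Frassu, K.~Shin and G.~Viglialoro. Global boundedness of a two-species attraction-attraction chemotaxis model with bilinear boundary influx. arXiv:2607.03306, 2026.

\bibitem{BBTW} N.~Bellomo, A.~Bellouquid, Y.~Tao and M.~Winkler. Toward a mathematical theory of Keller--Segel models of pattern formation in biological tissues. \emph{Math. Models Methods Appl. Sci.}, 25:1663--1763, 2015.

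\bibitem{CNT} E.~Cruz, M.~Negreanu and J.~I.~Tello. Asymptotic behavior and global existence of solutions to a two-species chemotaxis system with two chemicals. \emph{Z. Angew. Math. Phys.}, 69:107, 2018.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{HS} J.~Hofbauer and K.~Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LY} G.~Li and Y.~Yao. Two-species competition model with chemotaxis: well-posedness, stability and dynamics. \emph{Nonlinearity}, 35, 2022. arXiv:2105.08272.

\bibitem{Lun} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

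\bibitem{STW} C.~Stinner, J.~I.~Tello and M.~Winkler. Competitive exclusion in a two-species chemotaxis model. \emph{J. Math. Biol.}, 68:1607--1626, 2014.

\bibitem{TW} Y.~Tao and M.~Winkler. Boundedness vs.\ blow-up in a two-species chemotaxis system with two chemicals. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 20:3165--3183, 2015.

\bibitem{TWr} J.~I.~Tello and D.~Wrzosek. Inter-species competition and chemorepulsion. \emph{J. Math. Anal. Appl.}, 459:1233--1250, 2018.

\bibitem{ZLY} Q.~Zhang, X.~Liu and X.~Yang. Global existence and asymptotic behavior of solutions to a two-species chemotaxis system with two chemicals. \emph{J. Math. Phys.}, 58:111504, 2017.

\end{thebibliography}

\end{document}
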